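\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage{tcolorbox}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{maintheorem}{Theorem~\ref{thm:main}}

\newcommand{\R}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\TMP}{\textsc{Transient Multiagent Pathfinding}\xspace}

\title{A Short Proof for Routing Agents Below the Sum of Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \TMP, $k$ agents enter an $n$-vertex graph, travel to their destinations without collisions, and leave, all by a deadline $\lambda$. The deadline $\LL$, equal to one plus the sum of the distances the agents have to cover, can always be met. Bentert, Eiben, Fomin, and Golovach showed that the problem is solvable in $2^{\Oh(k^2\zeta)}\cdot n^{\Oh(1)}$ time, where $\zeta=\LL-\lambda$.

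We give a short, self-contained proof of their theorem. The analysis of how shortest paths intersect is replaced by the triangle inequality and a count of forbidden delays. The proof also improves the running time to $2^{\Oh(k(k+\zeta))}\cdot n^{\Oh(1)}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The ghosts of an old castle have a busy night ahead. Each of them must materialize in one room, drift along the corridors to another, and vanish there. Etiquette forbids two ghosts to share a room or a corridor, and the haunting has to be over by dawn. On a long winter night they can simply take turns. In spring, dawn comes a little too early for that.

\begin{tcolorbox}[colback=gray!5,colframe=black!75]
If taking turns misses the deadline by only a few steps, how hard is it to decide whether the deadline can be met?
\end{tcolorbox}

With robots in place of ghosts, this is a question about multiagent pathfinding, the standard model for coordinating fleets in automated warehouses~\cite{Wurman08}. The survey~\cite{Stern19} describes its variants, including those where agents vanish at their destinations. Its parameterized complexity has been studied with respect to the number of agents, the makespan, and the structure of the graph~\cite{Eiben23,Fioravantes24}.

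Bentert, Eiben, Fomin, and Golovach~\cite{BEFG26} brought parameterization below a guarantee~\cite{Mahajan09} to this setting. If agent $R_i$ has to travel from $s_i$ to $t_i$, then taking turns in a suitable order achieves makespan at most $\LL=1+\sum_{i=1}^k\dist(s_i,t_i)$. For a deadline $\lambda=\LL-\zeta$, they proved that the problem is fixed-parameter tractable in $k+\zeta$ and W[1]-hard for each of $k$ and $\zeta$ separately.

Their proof of tractability, the only one we know of, classifies pairs of shortest paths by the position and direction of their common part. It goes through six structural lemmas. The last of these normalizes an optimal schedule for two agents, according to how they use a long corridor of vertices of degree two. We show that this structure is not needed. The following example illustrates where time can be saved.

\begin{tcolorbox}[title=Example,colback=white,colframe=black,sharp corners]
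Let $G$ be a path $v_0,\ldots,v_p$ with $p\geq2$. The agents $R_1=(v_0,v_p)$ and $R_2=(v_p,v_0)$ cannot pass each other, so they need makespan $2p+1=\LL$, however large $p$ is. Now add $R_3=(v_1,v_p)$. It can walk one vertex ahead of $R_1$, so the makespan stays $2p+1$ while $\LL$ grows to $3p$. Two long trips may allow no saving at all. We will see that three always do.
\end{tcolorbox}

\noindent\textbf{Our contribution.}
The problem, whose terms are defined in Section~\ref{sec:prelim}, is the following.

\begin{quote}
\TMP

\smallskip
\textbf{Input:} A connected graph $G$, agents $\R=\{R_1,\ldots,R_k\}$ with $R_i=(s_i,t_i)$, and an integer $\lambda$.

\smallskip
\textbf{Task:} Decide whether $\R$ has a schedule whose makespan does not exceed $\lambda$.
\end{quote}

We reprove the main result of~\cite[Theorem~1]{BEFG26} with a better running time.

\begin{theorem}\label{thm:main}
An instance of \TMP with $\lambda=\LL-\zeta$ is a yes-instance if $\zeta\leq0$, and can be decided in $2^{\Oh(k(k+\zeta))}\cdot n^{\Oh(1)}$ time if $\zeta\geq1$. In particular, for every $\zeta\geq 0$ it can be decided in $2^{\Oh(k^2\zeta)}\cdot n^{\Oh(1)}$ time.
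\end{theorem}

\noindent\emph{Overview of the proof of Theorem~\ref{thm:main}.}
Let $d_1\geq\dots\geq d_k$ be the distances the agents have to cover, and let $\sigma=d_3+\dots+d_k$. If two agents on shortest paths collide, then either could follow the other from there on. Hence $R_j$ may start about $\dist(s_j,t_i)$ steps before $R_i$ arrives (Lemma~\ref{lem:overlap}). We use this twice.

First, among any three agents with long trips, the triangle inequality makes one of the distances $\dist(s_j,t_i)$ with $i\neq j$ large. Grouping the agents into triples therefore saves enough time as soon as $\sigma\geq9(k+\zeta)$ (Lemma~\ref{lem:triples}).

Second, if $d_1>16\sigma+\zeta$, then only $R_1$ and $R_2$ matter (Lemma~\ref{lem:insert}). Either both can take shortest paths, or they start so far apart that their first $8\sigma$ steps can be straightened independently. In both cases they repeat no vertex during these steps. We send the other agents in turn during the same period, and a count shows that some common delay avoids all collisions.

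If neither condition holds, then $\lambda=\Oh(k+\zeta)$ and color coding finishes the job.

\medskip
Several ingredients come from earlier work. The general plan is that of~\cite{BEFG26}: test the two longest trips, construct a schedule if the distances are large, and apply color coding~\cite{AYZ95} otherwise. So are the insights that three long trips force a saving and that short trips can be made during long ones. The three lemmas of Section~\ref{sec:basic} also appear there, and we include short proofs for completeness. Counting forbidden starting times is a standard device in bufferless packet routing; see the greedy algorithm of Busch et al.~\cite{Busch06}. Holzer and Wattenhofer~\cite{HW12} keep delayed breadth-first searches apart by a triangle inequality similar to the one in Lemma~\ref{lem:overlap}. What is new here is the reduction in Section~\ref{sec:fpt}. The only result we use without proof is the construction of perfect hash families.

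\section{Preliminaries}\label{sec:prelim}

Let $\nat=\{0,1,\ldots\}$, $[p]=\{1,\ldots,p\}$, and $[0,p]=\{0,\ldots,p\}$. The graph $G$ is undirected and connected, has $n$ vertices, and $\dist$ is its distance function. An \emph{agent} is a pair $R_i=(s_i,t_i)$ of distinct vertices. Different agents may share these vertices.

A \emph{route} of $R_i$ is a pair $(W,x)$, where $x\in\nat$ and $W=(u_0,\ldots,u_\delta)$ is a sequence of vertices with $u_0=s_i$ and $u_\delta=t_i$ in which consecutive vertices are equal or adjacent. The agent is in $u_y$ at moment $x+y$. It \emph{enters} at moment $x$, \emph{arrives} at moment $x+\delta$, and is outside the graph before $x$ and after $x+\delta$.

A \emph{slot} is a pair $(a,x)$ with $a\in V(G)\cup E(G)$ and $x\in\nat$. The route above \emph{uses} the slots $(u_y,x+y)$ for $y\in[0,\delta]$, and the slots $(u_{y-1}u_y,x+y)$ for those $y\in[\delta]$ with $u_{y-1}\neq u_y$. These are at most $2\delta+1$ slots. Two routes \emph{conflict} if they use a common slot. A \emph{schedule} for a set of agents gives each of them a route so that no two routes conflict, and its \emph{makespan} is the last moment of arrival. This is the model of~\cite{BEFG26}. It makes no difference whether a route may visit $t_i$ before its end, since cutting it at the first visit only releases slots.

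We put $d_i=\dist(s_i,t_i)\geq1$, fix a shortest $s_i$-$t_i$-path $P_i$, and number the agents so that $d_1\geq\dots\geq d_k$. Our running times omit the polynomial time needed to read the input and do this. We assume $\lambda\geq d_1$, since otherwise the answer is no. Throughout,
\[
\LL=1+\sum_{i=1}^k d_i,\qquad \zeta=\LL-\lambda,\qquad \sigma=\sum_{i=3}^k d_i .
\]

Color coding is derandomized by the following result; see also~\cite[Chapter~5]{Cygan15}.

\begin{proposition}[Naor, Schulman, and Srinivasan~\cite{NSS95}]\label{prop:hash}
Given a finite set $U$ and an integer $q\geq1$, one can list in $2^{\Oh(q)}\cdot|U|^{\Oh(1)}$ time a family of functions $U\to[q]$ such that every subset of $U$ of size at most $q$ is mapped injectively by some function of the family.
\end{proposition}

\section{Basic observations}\label{sec:basic}

We begin with the guarantee $\LL$.

\begin{lemma}\label{lem:upper}
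The agents have a schedule of makespan at most $\LL$.
\end{lemma}

\begin{proof}
Identify $V(G)$ with $[n]$. Send the agents with $s_i<t_i$ along their paths $P_i$ in non-increasing order of $s_i$, each entering at the moment when the previous one arrives. If $R_j$ comes right after $R_i$, then $s_j\leq s_i<t_i$, so they are in different vertices at their only common moment. Symmetrically, the agents with $s_i>t_i$ can be sent in non-decreasing order of $s_i$. Start the second group one moment after the first has finished.
\end{proof}

Next we give algorithms for two agents and for a short deadline.

\begin{lemma}\label{lem:two}
For $k\leq2$, \TMP is solvable in polynomial time.
\end{lemma}

\begin{proof}
The case $k=1$ is trivial. For $k=2$, the state of an agent at a given moment is a vertex, \emph{early} (not yet entered), or \emph{gone}. In one step, $R_i$ may keep its state, move along an edge, pass from \emph{early} to $s_i$, or pass from $t_i$ to \emph{gone}. Form a digraph on the pairs of states that do not put both agents in one vertex. Its arcs are the simultaneous steps in which the agents do not traverse the same edge. Schedules of makespan at most $\lambda$ correspond to walks of length $\lambda+2$ from (\emph{early}, \emph{early}) at moment $-1$ to (\emph{gone}, \emph{gone}) at moment $\lambda+1$. The last node has a loop and there are at most $(n+2)^2$ nodes, so breadth-first search decides the problem.
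\end{proof}

\begin{lemma}\label{lem:color}
\TMP is solvable in $2^{\Oh(k\lambda)}\cdot n^{\Oh(1)}$ time.
\end{lemma}

\begin{proof}
Let $U$ be the set of slots with moments in $[0,\lambda]$. A solution uses at most $q=k(2\lambda+1)$ of them. For a function $f\colon U\to[q]$, call $X\subseteq[q]$ \emph{good for $R_i$} if $R_i$ has a route using only slots of $f^{-1}(X)$. This can be tested in polynomial time by computing, moment by moment, the vertices that $R_i$ can reach using only such slots.

If there are pairwise disjoint sets $X_1,\ldots,X_k$ with $X_i$ good for $R_i$, then the corresponding routes form a solution. Conversely, such sets exist whenever $f$ is injective on the slots of a solution. It thus suffices to look for them for each $f$ given by Proposition~\ref{prop:hash}. To do so, put $\mathcal{F}_0=\{\emptyset\}$, compute
\[
\mathcal{F}_i=\{Y\cup X\mid Y\in\mathcal{F}_{i-1},\ X\text{ is good for }R_i,\ X\cap Y=\emptyset\}
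\]
for $i\in[k]$, and check whether $\mathcal{F}_k\neq\emptyset$. Each stage examines at most $4^q$ pairs $(X,Y)$.
\end{proof}

\section{\TMP parameterized below $\LL$}\label{sec:fpt}

In this section we reduce the problem to the cases of Section~\ref{sec:basic}. The first lemma says that $R_j$ cannot meet $R_i$ if it enters too late to reach $t_i$ by the time $R_i$ does.

\begin{lemma}\label{lem:overlap}
Let $i,j\in[k]$ be distinct, and let $x\in\nat$ satisfy $x+\dist(s_j,t_i)>d_i$. Then the routes $(P_i,0)$ and $(P_j,x)$ do not conflict.
\end{lemma}

\begin{proof}
Suppose that both routes use a slot $(a,y)$, and let $v$ be the position of $R_i$ at moment $y$. Then $a$ is $v$ or an edge incident with $v$, so $R_j$ is in $v$ at moment $y$ or $y-1$. Therefore
\[
\dist(s_j,t_i)\leq\dist(s_j,v)+\dist(v,t_i)\leq(y-x)+(d_i-y)=d_i-x,
\]
a contradiction.
\end{proof}

This settles the instances where $\sigma$ is large.

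\begin{lemma}\label{lem:triples}
If $\sigma\geq9(k+\zeta)$, then the instance is a yes-instance.
\end{lemma}

\begin{proof}
Let $h\in[\lfloor k/3\rfloor]$, write $(a,b,c)=(3h-2,3h-1,3h)$, and put $w_h=\lceil d_c/3\rceil$. Since
\[
d_c\leq\dist(s_c,t_a)+\dist(t_a,s_b)+\dist(s_b,t_c),
\]
there are distinct $i,j\in\{a,b,c\}$ with $\dist(s_j,t_i)\geq w_h$. Also, $w_h\leq d_c\leq\min\{d_i,d_j\}$. By Lemma~\ref{lem:overlap}, the routes $(P_i,0)$ and $(P_j,d_i+1-w_h)$ do not conflict. Together they fit into an interval of $(d_i+1)+(d_j+1)-w_h$ moments.

Choose such a pair for every $h$. Give each pair its own interval of this size, and give each unpaired agent $R_i$ its own interval of $d_i+1$ moments. Placing these disjoint intervals one after another yields a schedule.

Every $i\geq3$ satisfies $d_i\leq d_{3h}\leq3w_h$ for $h=\lfloor i/3\rfloor$, and each $h$ arises from at most three indices $i$. Hence $\sigma\leq9\sum_h w_h$, and so $\sum_h w_h\geq k+\zeta$. The makespan is thus at most
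\[
\sum_{i=1}^k(d_i+1)-\sum_h w_h\leq\sum_{i=1}^k d_i-\zeta<\lambda.\qedhere
\]
\end{proof}

The next lemma deals with the instances where $d_1$ is large compared with $\sigma$ and $\zeta$.

\begin{lemma}\label{lem:insert}
Let $k\geq3$, $\zeta\geq1$, and $d_1>16\sigma+\zeta$. Then the instance is a yes-instance if and only if $R_1$ and $R_2$ alone have a schedule of makespan at most $\lambda$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. Assume that it holds, and put $T=8\sigma$. Note that $T<d_1\leq\lambda$.

\begin{claim}\label{cl:straight}
The agents $R_1$ and $R_2$ have a schedule of makespan at most $\lambda$ in which each of them uses each vertex and each edge at most once during the moments $[0,T]$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:straight}]
If $\dist(s_2,t_1)>\zeta$, take the routes $(P_1,0)$ and $(P_2,d_1-\zeta)$. They do not conflict by Lemma~\ref{lem:overlap}, and their makespan is $\max\{d_1,d_1+d_2-\zeta\}\leq\lambda$.

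Otherwise, $\dist(s_1,s_2)\geq d_1-\dist(s_2,t_1)\geq d_1-\zeta>2T$. Take any schedule for $R_1$ and $R_2$ of makespan at most $\lambda$, and modify the route of each agent $R_i$ that enters by moment $T$ as follows. Let $\tau$ be the last moment of $[0,T]$ at which $R_i$ is in the graph, and let $v$ be its position then. Clearly, $\dist(s_i,v)\leq\tau$. Let $R_i$ enter at moment $\tau-\dist(s_i,v)$, walk to $v$ along a shortest path without waiting, and continue as before.

Now neither agent repeats a vertex or an edge during $[0,T]$. The arrival times and the slots used after moment $T$ are unchanged. Up to moment $T$, each $R_i$ stays within distance $T$ of $s_i$. As $\dist(s_1,s_2)>2T$, no conflict has been created.
\renewcommand{\qedsymbol}{$\lrcorner$}
\end{proof}

Fix the routes of $R_1$ and $R_2$ given by the claim. Let $\Gamma$ be the schedule that sends $R_3,\ldots,R_k$ along their paths $P_i$ in consecutive disjoint intervals of $d_i+1$ moments, starting at moment $0$. It has makespan less than $\sum_{i\geq3}(d_i+1)\leq2\sigma$, and it uses $\sum_{i\geq3}(2d_i+1)\leq3\sigma$ slots.

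We delay all of $\Gamma$ by some $x\in[0,6\sigma]$, so that it still ends by moment $T$. This turns a slot $(a,y)$ of $\Gamma$ into $(a,y+x)$. By Claim~\ref{cl:straight}, the latter is used by $R_1$ for at most one value of $x$, and likewise for $R_2$. Thus at most $2\cdot3\sigma$ of the $6\sigma+1$ delays cause a conflict. Any other delay gives a schedule for all agents of makespan at most $\lambda$.
\end{proof}

We can now prove the main result, which we repeat for convenience.

\begin{maintheorem}
An instance of \TMP with $\lambda=\LL-\zeta$ is a yes-instance if $\zeta\leq0$, and can be decided in $2^{\Oh(k(k+\zeta))}\cdot n^{\Oh(1)}$ time if $\zeta\geq1$. In particular, for every $\zeta\geq 0$ it can be decided in $2^{\Oh(k^2\zeta)}\cdot n^{\Oh(1)}$ time.
\end{maintheorem}

\begin{proof}
By Lemmas~\ref{lem:upper} and~\ref{lem:two}, we may assume $\zeta\geq1$ and $k\geq3$. If $\sigma\geq9(k+\zeta)$, the answer is yes by Lemma~\ref{lem:triples}. If $d_1>16\sigma+\zeta$, then Lemmas~\ref{lem:insert} and~\ref{lem:two} give the answer in polynomial time. Otherwise,
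\[
\lambda=1+d_1+d_2+\sigma-\zeta\leq1+33\sigma+\zeta<298(k+\zeta),
\]
and Lemma~\ref{lem:color} decides the instance in $2^{\Oh(k(k+\zeta))}\cdot n^{\Oh(1)}$ time. The last assertion follows because $k(k+\zeta)\leq2k^2\zeta$ for $\zeta\geq1$.
\end{proof}

\section{Conclusion and open questions}\label{sec:conclusion}

The proof shows that \TMP is solvable in polynomial time unless the deadline itself is $\Oh(k+\zeta)$. We have not tried to optimize the constants.

The improved running time carries over to instances whose $2k$ terminals are pairwise distinct. For these, makespan $\sum_i d_i-\lfloor(k-1)/2\rfloor$ is always achievable~\cite[Section~5]{BEFG26}, so one may assume $k\leq2\zeta$. Theorem~\ref{thm:main} then gives time $2^{\Oh(\zeta^2)}\cdot n^{\Oh(1)}$ in place of the $2^{\Oh(\zeta^3)}\cdot n^{\Oh(1)}$ obtained there.

The questions raised in~\cite{BEFG26} are not resolved by our argument, and we add two more.

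\begin{itemize}
\item \textbf{Single-exponential time.} The quadratic exponent comes only from Lemma~\ref{lem:color}. Is there an algorithm running in $2^{\Oh(k+\zeta)}\cdot n^{\Oh(1)}$ time?
\item \textbf{Directed graphs.} Both Lemma~\ref{lem:triples} and Claim~\ref{cl:straight} use the symmetry of distances. Is the problem fixed-parameter tractable in $k+\zeta$ on directed graphs?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AYZ95}
N.~Alon, R.~Yuster, and U.~Zwick.
Color-coding.
\emph{Journal of the ACM}, 42(4):844--856, 1995.

\bibitem{BEFG26}
M.~Bentert, E.~Eiben, F.~V. Fomin, and P.~A. Golovach.
Routing multiple agents below the sum of distances.
arXiv:2609.18802, 2026.

\bibitem{Busch06}
C.~Busch, M.~Magdon-Ismail, M.~Mavronicolas, and P.~Spirakis.
Direct routing: Algorithms and complexity.
\emph{Algorithmica}, 45(1):45--68, 2006.

\bibitem{Cygan15}
M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
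\emph{Parameterized Algorithms}.
Springer, 2015.

\bibitem{Eiben23}
E.~Eiben, R.~Ganian, and I.~Kanj.
The parameterized complexity of coordinated motion planning.
In \emph{Proc.\ SoCG}, 2023.

\bibitem{Fioravantes24}
F.~Fioravantes, D.~Knop, J.~M. K\v{r}i\v{s}\v{t}an, N.~Melissinos, and M.~Opler.
Exact algorithms and lowerbounds for multiagent path finding: Power of treelike topology.
In \emph{Proc.\ AAAI}, 2024.

\bibitem{HW12}
S.~Holzer and R.~Wattenhofer.
Optimal distributed all pairs shortest paths and applications.
In \emph{Proc.\ PODC}, 2012.

\bibitem{Mahajan09}
M.~Mahajan, V.~Raman, and S.~Sikdar.
Parameterizing above or below guaranteed values.
\emph{Journal of Computer and System Sciences}, 75(2):137--153, 2009.

\bibitem{NSS95}
M.~Naor, L.~J. Schulman, and A.~Srinivasan.
Splitters and near-optimal derandomization.
In \emph{Proc.\ FOCS}, pages 182--191, 1995.

\bibitem{Stern19}
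R.~Stern et al.
Multi-agent pathfinding: Definitions, variants, and benchmarks.
In \emph{Proc.\ SoCS}, pages 151--159, 2019.

\bibitem{Wurman08}
P.~R. Wurman, R.~D'Andrea, and M.~Mountz.
Coordinating hundreds of cooperative, autonomous vehicles in warehouses.
\emph{AI Magazine}, 29(1), 2008.

\end{thebibliography}

\end{document}
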